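\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of the generalized Tur\'an theorem\\ for disjoint cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $ex(n,K_s,kK_t)$ be the largest number of $s$-cliques in an $n$-vertex
graph without $k$ vertex-disjoint $t$-cliques. Gerbner, Methuku and Vizer
found the order of magnitude of this function, and Gerbner later simplified
their proof. We give a still simpler proof, which rests on a single choice:
take $k$ cliques of size $s$ with the largest possible union. It uses no
induction and no outside result, and it gives an explicit upper bound for
every $n$.
\end{abstract}

\noindent
{\bf Keywords:} generalized Tur\'an numbers, disjoint cliques, private vertices

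\noindent
{\bf AMS Subj.\ Class.\ (2020)}: 05C35, 05D05

\section{Introduction}

An \textit{$s$-clique} of a graph is a set of $s$ pairwise adjacent vertices.
We write $G\cup H$ for the disjoint union of two graphs, $kF$ for the disjoint
union of $k$ copies of $F$, and $G+H$ for the graph that arises from $G\cup H$
when every vertex of $G$ is joined to every vertex of $H$. The
\textit{Tur\'an graph} $T_r(n)$ is the complete $r$-partite graph on $n$
vertices whose part sizes differ by at most one.

The \textit{generalized Tur\'an number} $ex(n,H,F)$ is the largest number of
copies of $H$ that an $n$-vertex graph can have without containing $F$. Zykov
\cite{Z} and Erd\H os \cite{E} determined it when both graphs are complete,
and Alon and Shikhelman \cite{AS} began its general study. Gerbner, Methuku
and Vizer \cite{GMV} considered forbidding disjoint copies of a graph. Their
main result on cliques states that
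$$ex(n,K_s,kK_t)=\Theta(n^x),\qquad\text{where }
x=\left\lceil\frac{kt-s}{k-1}\right\rceil-1,$$
for fixed integers with $2\le t\le s<kt$. Exact values for large $n$ were
later found by Gerbner and Patk\'os \cite{GP} for $k=2$, by Zhang, Chen,
Gy\H ori and Zhu \cite{ZCGZ} for $s=t$, and by Gerbner \cite{G} in general.
The purpose of this note is to simplify the proof of the order of magnitude.

We know of two earlier proofs of the upper bound. The one in \cite{GMV} removes
a largest collection of disjoint cliques, sorts the $s$-cliques by their
intersection with the removed vertices, and repeats this with smaller cliques
in each class.

The second proof, due to Gerbner \cite[Section 2]{G}, is simpler and is the
closest to ours. He considers the hypergraph of those $(x+1)$-sets that lie in
an $s$-clique. Given a large matching in it, he extends each member to an
$s$-clique, and records in an auxiliary graph which extensions meet which other
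members. This graph has bounded average degree, so Tur\'an's theorem gives $k$
members without conflicts, and these extend greedily to a copy of $kK_t$. Hence
the hypergraph has no large matching. A covering argument then gives a bounded
set that contains all but at most $x$ vertices of every $s$-clique.

\subsection*{General approach}

Given sets $A_1,\dots,A_k$, call an element of $A_i$ \textit{private} if it
belongs to no $A_j$ with $j\ne i$. We choose $k$ cliques of size $s$ whose
union is largest. If each has more than $x$ private vertices, we find a copy of
$kK_t$. If one has at most $x$, then by maximality \emph{every} $s$-clique has
at most $x$ vertices outside the other $k-1$.

Thus the same $k$ cliques supply either the forbidden subgraph or the bounded
set. This one choice replaces the hypergraph, its matching, the auxiliary
graph, Tur\'an's theorem and the covering argument, and it is our contribution.
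The greedy extension and the final count are as in \cite{G}, with precursors in
\cite{GMV}. The construction for the lower bound is that of \cite{GMV}. Private
elements and largest unions are familiar notions in extremal set theory; see
Frankl and Pach \cite{FP} and Frankl and Kupavskii \cite{FK}, respectively. We
need no result from any of these papers.

\subsection*{Structure of the paper}

Section 2 contains the whole proof. Section 3 extends it to cliques of
different sizes and adds two remarks.

\section{Forbidding complete graphs}

In \cite{GMV} the theorem is stated for $s\ge t\ge2$ and $k\ge1$. If $s\ge kt$,
then $K_s$ contains $kK_t$, so $ex(n,K_s,kK_t)=0$. This includes the case
$k=1$, where $x$ is undefined. The following statement covers all other cases.

\begin{thm}[Gerbner, Methuku and Vizer]\label{main}
Let $s,t,k$ be integers with $2\le t\le s<kt$, and let
$x=\lceil\frac{kt-s}{k-1}\rceil-1$. Then
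$$ex(n,K_s,kK_t)=\Theta(n^x).$$
\end{thm}

\begin{proof}
We have $0\le x\le t-1$, and the inequalities $x<\frac{kt-s}{k-1}\le x+1$
rearrange to
\begin{equation}\label{ineq}
s-x<k(t-x)\qquad\text{and}\qquad s-x-1\ge k(t-x-1).
\end{equation}

For the lower bound with $x\ge1$, take $K_{s-x}+T_x(n-s+x)$, which has
$\Omega(n^x)$ cliques of size $s$. Each of its $t$-cliques uses at least $t-x$
vertices of $K_{s-x}$, so by \eqref{ineq} it is $kK_t$-free. For $x=0$, take
$K_s$ together with isolated vertices.

For the upper bound, let $G$ be a $kK_t$-free graph on $n$ vertices with at
least one $s$-clique. Choose $s$-cliques $A_1,\dots,A_k$, not necessarily
distinct, so that $|A_1\cup\dots\cup A_k|$ is as large as possible.

Suppose that every $A_i$ contains a set $P_i$ of $x+1$ private vertices. By
\eqref{ineq} we have $|A_i\setminus P_i|\ge k(t-x-1)$, so we can pick, one
after another, pairwise disjoint sets $Q_i\subseteq A_i\setminus P_i$ of size
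$t-x-1$. As $P_i$ misses $A_j$ for $j\ne i$, the sets $P_i\cup Q_i$ are $k$
pairwise disjoint $t$-cliques, a contradiction.

Hence we may assume that $A_k$ has at most $x$ private vertices. Let
$U=A_1\cup\dots\cup A_{k-1}$. Any $s$-clique $A$ could have been chosen in
place of $A_k$, so maximality gives
$$|A\setminus U|\le|A_k\setminus U|\le x.$$
Thus every $s$-clique consists of $s-x$ vertices of $U$ and $x$ further
vertices of $G$. Since $|U|\le(k-1)s$, we obtain
\[
ex(n,K_s,kK_t)\le\binom{(k-1)s}{s-x}\binom{n}{x}=O(n^x).\qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}

\noindent
$\bullet$ The forbidden cliques need not have the same size. Write
$a^+=\max\{a,0\}$.

\begin{prop}
Let $k\ge2$, $t_1,\dots,t_k\ge2$ and $1\le s<t_1+\dots+t_k$. Let $x$ be the
largest integer in $\{0,\dots,s\}$ with $s-x<\sum_{i=1}^k(t_i-x)^+$. Then
$$ex(n,K_s,K_{t_1}\cup\dots\cup K_{t_k})=\Theta(n^x).$$
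\end{prop}

\begin{proof}
The same construction gives the lower bound, since each of its $t_i$-cliques
uses at least $(t_i-x)^+$ vertices of $K_{s-x}$.

The upper bound is trivial if $x=s$. Otherwise the maximality of $x$ gives
$s-x-1\ge\sum_{i=1}^k(t_i-x-1)^+$. So in the proof of Theorem \ref{main} we can
pick the sets $Q_i$ with $|Q_i|=(t_i-x-1)^+$. Then $P_i\cup Q_i$ is a clique
with at least $t_i$ vertices, and the rest of the proof is unchanged.
\end{proof}

\noindent
$\bullet$ The only property of cliques used in the upper bound is that a subset
of a clique is a clique. The explicit bound therefore also holds for complete
$p$-uniform hypergraphs with $2\le p\le t$. In that setting the bound $O(n^x)$
is due to Gerbner \cite{G}.

\medskip
\noindent
$\bullet$ We found a set $U$ of at most $(k-1)s$ vertices such that every
$s$-clique has at most $x$ vertices outside $U$. In the $kK_t$-free graph
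$K_{kt-1}$, such a set needs $kt-1-x$ vertices. The two numbers agree when
$k=2$ or $s=t$. What is the best bound on $|U|$ in general?

\end{document}
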